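# The Cahn–Hilliard–Biot system without viscosity: global weak solutions, singular potentials and uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abels, Garcke and Haselböck constructed global weak solutions of the Cahn–Hilliard–Biot system with a Kelvin–Voigt regularization. We remove the regularization while keeping all material parameters phase dependent. We also allow logarithmic and obstacle potentials, a vanishing storage coefficient, and Lipschitz domains in any dimension. For the inviscid system in a smooth planar domain with clamped, impermeable boundary, we prove that weak solutions are unique globally in time if the initial fluid content lies in $H^s$ for some $s>0$. In every dimension we prove weak–strong uniqueness for positive storage.

## 1. Introduction

With the interface parameter scaled to 1, the system is

$$
\begin{aligned}
&\partial_t\varphi=\operatorname{div}(m\nabla\mu)+R,\qquad \mu=-\Delta\varphi+\psi'(\varphi)+F,\\
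&-\operatorname{div}\big(\mathbb V(\varphi)e(\partial_tu)+\mathbb C(\varphi)(e(u)-\mathcal T(\varphi))-\alpha(\varphi)pI\big)=f,\\
&\partial_t\theta=\operatorname{div}(\kappa\nabla p)+S,\qquad \theta=c(\varphi)p+\alpha(\varphi)\operatorname{div}u .
\end{aligned}
$$

Here $e(u)$ is the symmetric gradient, $c=1/M$ is the storage coefficient, and

$$
W(s,e)=\tfrac12\mathbb C(s)(e-\mathcal T(s)):(e-\mathcal T(s)),\qquad
F=\partial_sW(\varphi,e(u))-\tfrac12c'(\varphi)p^2-\alpha'(\varphi)p\operatorname{div}u .
$$

The original model of Storvik, Both, Nordbotten and Radu [15] has $\mathbb V=0$.

### Previous results

* Abels, Garcke and Haselböck [1] prove global existence with phase-dependent parameters in $C^{1,1}$ domains of dimension $d\le3$. They require $\mathbb V$ uniformly positive definite, $\inf c>0$ and $\psi\in C^1(\mathbb R)$. They describe uniqueness for variable parameters as apparently out of reach, and raise weak–strong uniqueness as a problem.
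* Riethmüller, Storvik, Both and Radu [14] prove existence in Lipschitz domains with clamped, impermeable boundary. They require a positive volumetric viscosity and constant $c,\alpha$. Their uniqueness theorem is for constant parameters.
* Fritz [7] states an inviscid existence theorem for regular potentials, in the current version with $\alpha=\alpha(x)$, and uniqueness for constant parameters. The introduction of [1] reports a gap in the limit passage for the quadratic terms in the version examined there.
* Abels and Haselböck [2] prove short-time well-posedness with and without viscosity.

For the Cahn–Larché subsystem (no fluid), existence is known, including for logarithmic potentials [8, 9]. The uniqueness results in [8, 10] assume constant $\mathbb C$. For the planar Cahn–Hilliard equation alone, uniqueness with variable mobility is due to Conti, Galimberti, Gatti and Giorgini [5].

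### What is new

Theorem 1 removes the restrictions of [1] listed above and justifies the vanishing viscosity and vanishing storage limits. Theorem 2 gives global uniqueness in two dimensions with $m,\kappa,\mathbb C,\mathcal T,\alpha,c$ all phase dependent, with no smallness assumption. Theorem 3 proves weak–strong uniqueness. To my knowledge all three are new. Unconditional uniqueness is not claimed in three dimensions, for mixed boundary conditions, or for $\mathbb V\ne0$.

## 2. Setting and results

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2(\Omega)$ product and norm, $\|\cdot\|_q$ for the $L^q$ norm, and $\langle v\rangle$ for the mean of $v$. For a function space $Y$, $L^q(Y)$ means $L^q(0,T;Y)$. Dots denote time derivatives, and $\Omega_T=(0,T)\times\Omega$. The positive constants $C$ and $\gamma$ may change from line to line.

**(H1)** $\Omega\subset\mathbb R^d$ is a bounded connected Lipschitz domain. The sets $\Gamma_u,\Gamma_p\subset\partial\Omega$ are measurable, and $\Gamma_u$ has positive surface measure. Put

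$$V=H^1(\Omega),\qquad U=\{u\in V^d:u|_{\Gamma_u}=0\},\qquad X=\{p\in V:p|_{\Gamma_p}=0\}.$$

By Korn's inequality we may give $U$ the inner product $(e(u),e(\eta))$. Body and surface loads are represented by $\ell\in U'$.

**(H2)** $\mathbb C,\mathcal T,\alpha,c$ are $C^1$ on $\mathbb R$ with bounded derivatives, and $\mathbb C,\alpha,c$ are bounded. The matrix $\mathcal T$ is symmetric, and $\mathbb C$ is symmetric and uniformly positive definite on symmetric matrices. Moreover $c\ge0$ and $|c'|\le C\sqrt c$. Either $\Gamma_p$ has positive measure or $\inf c>0$.

**(H3)** $\mathbb V$ is continuous and symmetric, and $\gamma|\mathbb Pe|^2\le\mathbb V(s)e:e\le C|\mathbb Pe|^2$. Here $\mathbb Pe=0$ (no viscosity), $\mathbb Pe=\operatorname{tr}e$ (volumetric viscosity), or $\mathbb Pe=e$ (Kelvin–Voigt).

**(H4)** $m,\kappa,R,S$ are continuous functions of $z=(\varphi,e(u),\theta)$, with $\gamma\le m,\kappa\le C$, $|R|\le C$ and $|S|\le C(1+|z|)$.

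**(H5)** $\psi=\beta+\pi$, where $\pi'$ is Lipschitz and $\beta:\mathbb R\to(-\infty,\infty]$ is convex and lower semicontinuous. The data are $\varphi_0\in V$ with $\beta(\varphi_0)\in L^1$, $u_0\in U$ and $h_0\in L^2$. One of the following holds:

* **(R)** $\beta\in C^1(\mathbb R)$ and $|\beta'(s)|\le C(1+s^2+|\beta(s)|)$.
* **(S)** $\operatorname{dom}\beta$ is bounded, and its interior contains every $s$ with $|s-\langle\varphi_0\rangle|\le T\sup|R|$.

Case (S) includes the logarithmic and double obstacle potentials, with arbitrary $T$ when $R=0$. The initial fluid content is

$$\theta_0=\sqrt{c(\varphi_0)}\,h_0+\alpha(\varphi_0)\operatorname{div}u_0 .$$

If $\inf c>0$, every $\theta_0\in L^2$ has this form. The hypotheses of [1] imply (H1)–(H5), with (R) and $\mathbb Pe=e$.

Let $P$ be the orthogonal projection of $U$ onto $\{u:\mathbb Pe(u)=0\}^\perp$. Thus $P=0$ without viscosity, and $P$ is the identity in the Kelvin–Voigt case. In all three cases

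$$\mathbb Ve(u)=\mathbb Ve(Pu),\qquad(\mathbb V(\varphi)e(u),e(u))\ge\gamma\|Pu\|_U^2.\tag{1}$$

In the volumetric case this holds because $\operatorname{div}U$ contains all mean-zero $L^2$ functions and is therefore closed.

**Definition.** A *weak solution* consists of

$$
\varphi\in L^\infty(V)\cap H^1(V'),\quad\mu\in L^2(V),\quad\xi\in L^1(\Omega_T),\quad u\in L^\infty(U),\quad p\in L^2(X)
$$

with the following properties:

* $\xi\in\partial\beta(\varphi)$ a.e., $\beta(\varphi)\in L^\infty(L^1)$, and $\sqrt{c(\varphi)}\,p\in L^\infty(L^2)$;
* $Pu\in H^1(U)$ and $\theta:=c(\varphi)p+\alpha(\varphi)\operatorname{div}u\in H^1(X')$;
* $(\varphi,Pu,\theta)(0)=(\varphi_0,Pu_0,\theta_0)$;
* for a.e. $t$, equations (2)–(5) hold:

$$\langle\dot\varphi,\zeta\rangle+(m\nabla\mu,\nabla\zeta)=(R,\zeta)\qquad(\zeta\in V),\tag{2}$$

$$(\mu,\zeta)=(\nabla\varphi,\nabla\zeta)+\int_\Omega(\xi+\pi'(\varphi)+F)\zeta\qquad(\zeta\in V\cap L^\infty),\tag{3}$$

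$$\big(\mathbb Ve(\partial_tPu)+\mathbb C(e(u)-\mathcal T)-\alpha pI,\;e(\eta)\big)=\langle\ell,\eta\rangle\qquad(\eta\in U),\tag{4}$$

$$\langle\dot\theta,\zeta\rangle+(\kappa\nabla p,\nabla\zeta)=(S,\zeta)\qquad(\zeta\in X).\tag{5}$$

The energy and dissipation are

$$
\begin{aligned}
E&=\int_\Omega\Big(\tfrac12|\nabla\varphi|^2+\psi(\varphi)+W(\varphi,e(u))+\tfrac12c(\varphi)p^2\Big)-\langle\ell,u\rangle,\\
\mathcal D&=\int_\Omega m|\nabla\mu|^2+\kappa|\nabla p|^2+\mathbb Ve(\partial_tPu):e(\partial_tPu).
\end{aligned}
$$

Let $E_0$ be the value of $E$ at $(\varphi,u,\sqrt c\,p)=(\varphi_0,u_0,h_0)$. An *energy solution* is a weak solution such that

$$E(t)+\int_0^t\mathcal D\le E_0+\int_0^t\big[(R,\mu)+(S,p)\big]\qquad\text{for a.e. }t.\tag{6}$$

**Theorem 1 (existence and singular limits).** Assume (H1)–(H5).

(i) An energy solution exists on $(0,T)$.

(ii) Suppose $\partial\beta$ is single-valued. Let $c_k$ satisfy (H2) with uniform upper bounds, and let $c_k\to c$ and $c_k'\to c'$ uniformly. Let either $\nu_k\equiv1$ or $0<\nu_k\to0$. Then any sequence of energy solutions with coefficients $(c_k,\nu_k\mathbb V)$ and data $(\varphi_0,u_0,h_0)$ has a subsequence converging to an energy solution with coefficients $(c,\lim\nu_k\mathbb V)$. The convergence of $(\varphi_k,u_k,\theta_k)$ is strong in $C([0,T];L^2)\times L^2(U)\times L^2(\Omega_T)$.

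**Theorem 2 (uniqueness in the plane).** Assume (H1)–(H5), and in addition:

* $d=2$, $\partial\Omega$ is smooth, $\Gamma_u=\partial\Omega$ and $\Gamma_p=\emptyset$;
* $\mathbb V=0$, $R=0$, $\inf c>0$ and $\ell=f\in L^2$;
* $m,\kappa$ depend only on $\varphi$, and $m,m',\kappa,S,\mathbb C',\mathcal T',\alpha',c'$ are Lipschitz;
* $\theta_0\in H^{s_0}(\Omega)$ for some $s_0>0$.

Then all weak solutions have the same $(\varphi,u,\theta,p,\nabla\mu)$.

Taking $\alpha=0$, $S=0$ and $\theta_0=0$ gives uniqueness for the planar Cahn–Larché system with inhomogeneous elasticity, variable mobility and finite-energy data.

Call a weak solution *strong* if $\varphi$ takes values in a compact subset of $\operatorname{int}\operatorname{dom}\beta$ and

$$\varphi\in H^1(V),\qquad z\in L^\infty(\Omega_T)\cap H^1(L^2),\qquad\|\dot z\|_\infty+\|\nabla\mu\|_\infty+\|\nabla p\|_\infty\in L^2(0,T).$$

**Theorem 3 (weak–strong uniqueness).** Assume (H1)–(H5) and $\inf c>0$. Let $\mathbb C,\mathcal T,\alpha,c,\pi\in C^3(\mathbb R)$ and $\beta\in C^3(\operatorname{int}\operatorname{dom}\beta)$, and let $\mathbb V,m,\kappa,R,S$ be Lipschitz. If a strong solution satisfies $(\varphi,u,\sqrt c\,p)(0)=(\varphi_0,u_0,h_0)$, then every energy solution with these data equals it.

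## 3. Proof of Theorem 1

### 3.1 Approximation

Moving an affine function from $\beta$ to $\pi$, we assume $\beta\ge0=\beta(\langle\varphi_0\rangle)$. In case (S) we compose $\mathbb C,\mathcal T,\alpha,c$ with a smooth function that is the identity near $\overline{\operatorname{dom}\beta}$ and constant near $\pm\infty$. This changes neither the hypotheses nor the weak solutions, and it makes $F=0$ for large $|\varphi|$.

Let $\beta_\lambda$ be the Moreau–Yosida approximation. Then $0\le\beta_\lambda\uparrow\beta$ as $\lambda\downarrow0$, and $\beta_\lambda'$ is Lipschitz. In case (R) the growth bound holds uniformly in $\lambda$. Indeed, $\beta_\lambda'(s)=\beta'(s_\lambda)$ and $\beta(s_\lambda)\le\beta_\lambda(s)$ for some $s_\lambda$ between $\langle\varphi_0\rangle$ and $s$.

Fix $\lambda$. Let $V_k$ be the polynomials of degree at most $k$. Choose increasing finite-dimensional spaces $X_k\subset X$ and $U_k\subset U$ with dense unions and $PU_k\subset U_k$. The orthogonal projection $\Pi_k$ onto $U_k$ commutes with $P$.

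Consider the Galerkin version of (2)–(5) for $(\varphi,\mu,u,p)\in V_k^2\times U_k\times X_k$. In it, replace $\beta$ by $\beta_\lambda$, replace $c$ by $c_k=c+1/k$, and add $k^{-1}(\dot u,\eta)_U$ to the left side of (4). Take $\varphi_k(0)\to\varphi_0$ in $V$ and $u_k(0)=\Pi_ku_0$. Define $p_k(0)\in X_k$ by

$$\big(c_k(\varphi_k(0))p_k(0),\zeta\big)=\big(\sqrt{c_k(\varphi_k(0))}\,h_0,\zeta\big)\qquad(\zeta\in X_k).$$

Then $\limsup E_k(0)\le E_0$ and $\theta_k(0)\rightharpoonup\theta_0$ in $L^2$.

Equations (3), (2), (4), (5) successively determine $\mu,\dot\varphi,\dot u,\dot p$ as continuous functions of $(\varphi,u,p)$. Peano's theorem gives a local solution. Test (2)–(5) with $\mu,\dot\varphi,\dot u,p$, and use

$$(\dot\theta,p)=\frac d{dt}\int_\Omega\tfrac12c_kp^2+\int_\Omega\big(\tfrac12c'p^2+\alpha'p\operatorname{div}u\big)\dot\varphi+(\alpha p,\operatorname{div}\dot u).$$

This gives equality in (6), with initial energy $E_k(0)$ and with $k^{-1}\|\dot u\|_U^2$ added to $\mathcal D$.

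We apply Sections 3.2–3.4 to three sequences in turn:

* (a) the Galerkin solutions for fixed $\lambda$;
* (b) the energy solutions for $\beta_{1/k}$ obtained from (a);
* (c) the sequence in Theorem 1(ii).

In (b) and (c), set $V_k=V$, $U_k=U$ and $X_k=X$. In (b), set $c_k=c$. We write $\beta_k$ for the convex potential of the $k$-th problem.

### 3.2 Bounds

We drop the index $k$ on the unknowns. For a large fixed $K$, the quantity $H=E+K(1+\|\varphi\|^2)$ is comparable to

$$1+\|\varphi\|_V^2+\|\beta_k(\varphi)\|_1+\|u\|_U^2+\|\sqrt{c_k}\,p\|^2 .$$

By (H2), $\|p\|_V\le C(H^{1/2}+\mathcal D^{1/2})$ and $\|F\|_1\le C(H+H^{1/2}\|p\|)$. We claim that

$$\|\xi\|_1+\|\mu\|_V\le C(H+H^{1/2}\mathcal D^{1/2}).\tag{7}$$

In case (R) we have $\|\xi\|_1\le CH$. The same holds for sequence (a), with $C$ depending on $\lambda$.

In the remaining case (S), equation (2) keeps $\langle\varphi\rangle$ in a fixed compact subset of $\operatorname{int}\operatorname{dom}\beta$. For a small fixed $\delta>0$, the subgradient inequality at the points $\langle\varphi\rangle\pm\delta$ gives

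$$\delta|\xi|\le\xi(\varphi-\langle\varphi\rangle)+C.$$

Test (3) with $\varphi-\langle\varphi\rangle$. This is justified by truncation, since $F$ vanishes for large $|\varphi|$. We obtain $\|\xi\|_1\le C(\|\nabla\mu\|\|\varphi\|+H+\|F\|_1)$. In every case, testing (3) with $1$ now bounds $\langle\mu\rangle$ and proves (7).

Testing (2) with $\varphi$ gives $\frac d{dt}\|\varphi\|^2\le C(H+H^{1/2}\mathcal D^{1/2})$. With (6), (7) and Young's inequality,

$$H(t)+\tfrac12\int_0^t\mathcal D\le C+C\int_0^tH.$$

Hence $H$ is bounded in $L^\infty(0,T)$ and $\mathcal D$ in $L^1(0,T)$. The norms $\|\mu\|_V$, $\|p\|_V$ and $\|\xi\|_1$ are bounded in $L^2(0,T)$. In particular, the Galerkin solutions extend to $[0,T]$.

### 3.3 Strong compactness

For fixed $\zeta$ in $\bigcup V_j$, respectively $\bigcup X_j$, the functions $(\varphi_k,\zeta)$ and $(\theta_k,\zeta)$ are equicontinuous in time. Use the Arzelà–Ascoli theorem and the compact embeddings $V\subset L^2\subset X'$. Along a subsequence,

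$$
\begin{gathered}
\varphi_k\to\varphi\ \text{ in }C([0,T];L^2)\text{ and a.e.},\qquad\theta_k\to\theta\ \text{ in }C([0,T];X'),\\
(\mu_k,u_k,p_k)\rightharpoonup(\mu,u,p)\ \text{ in }L^2(V\times U\times X).
\end{gathered}
$$

By the dissipation bound, the artificial viscous term in (a) tends to zero in $L^2(U')$. So does the viscous term in (c) if $\nu_k\to0$. In that case we treat it as an error term and set $\mathbb V=0$, $P=0$ from now on.

Thus $Pu_k\rightharpoonup Pu$ in $H^1(U)$ in all cases. The limit satisfies (4), the constitutive relation for $\theta$, and the initial conditions.

**Lemma 4.** $u_k\to u$ in $L^2(U)$, and $\sqrt{c_k(\varphi_k)}\,(p_k-p)\to0$ in $L^2(\Omega_T)$.

The proof pairs quantities controlled in time with the pressure, which is controlled in space, in the spirit of [3].

*Proof.* Here $o(1)$ denotes a function tending to zero in $L^1(0,T)$. Put

$$d_k=u_k-\Pi_ku,\qquad w_k=Pd_k,\qquad\bar p_k=p_k-p,\qquad\alpha_k=\alpha(\varphi_k).$$

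Let $a_k(v,\eta)=(\mathbb C(\varphi_k)e(v),e(\eta))$ and $b_k(v,\eta)=(\mathbb V(\varphi_k)e(v),e(\eta))$. Subtracting the momentum equations and using dominated convergence gives

$$b_k(\dot w_k,\eta)+a_k(d_k,\eta)-(\alpha_k\bar p_k,\operatorname{div}\eta)=\langle r_k,\eta\rangle\qquad(\eta\in U_k),\tag{8}$$

where $r_k\to0$ in $L^2(U')$. Also $w_k(0)=0$, and $w_k(t)\rightharpoonup0$ for every $t$.

We make two observations. First, $\theta_k-\theta-c_k(\varphi_k)\bar p_k-\alpha_k\operatorname{div}d_k\to0$ in $L^2(\Omega_T)$, while $|(\theta_k-\theta,\bar p_k)|\le\|\theta_k-\theta\|_{X'}\|\bar p_k\|_X=o(1)$. Therefore

$$-(\alpha_k\bar p_k,\operatorname{div}d_k)=\|\sqrt{c_k(\varphi_k)}\,\bar p_k\|^2+o(1).\tag{9}$$

Second, suppose $\eta_k$ is bounded in $L^\infty(U)$ and $\eta_k(t)\rightharpoonup0$ for a.e. $t$. Then $\alpha_k\operatorname{div}\eta_k(t)$ tends to zero weakly in $L^2$, hence strongly in $X'$. By dominated convergence it tends to zero in $L^2(X')$, so

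$$(\alpha_k\bar p_k,\operatorname{div}\eta_k)=o(1).\tag{10}$$

Test (8) with $d_k-w_k\in\ker P$, for which the viscous term vanishes. By (9), and (10) with $\eta_k=w_k$,

$$\|d_k\|_U^2+\|\sqrt{c_k(\varphi_k)}\,\bar p_k\|^2\le C\|w_k\|_U^2+o(1).\tag{11}$$

This finishes the proof if $P=0$.

Otherwise use (1) to define $\eta_k(t)\in PU_k$ by $b_k(\zeta,\eta_k)=(\zeta,w_k)_U$ for all $\zeta\in PU_k$. Then $\|\eta_k\|_U\le C\|w_k\|_U$. For fixed $t$, any weak cluster point $\eta\in PU$ satisfies $(\mathbb V(\varphi(t))e(\zeta),e(\eta))=0$ for all $\zeta\in PU$, so $\eta=0$. Hence (10) applies to $\eta_k$. Testing (8) with $\eta_k$ and using (11) gives

$$\tfrac12\tfrac d{dt}\|w_k\|_U^2\le C\|d_k\|_U\|w_k\|_U+o(1)\le C\|w_k\|_U^2+o(1).$$

Gronwall's lemma and (11) complete the proof. ∎

### 3.4 Passage to the limit

By Lemma 4, $\theta_k$ and $\sqrt{c_k(\varphi_k)}\,p_k$ converge strongly in $L^2(\Omega_T)$. Along a subsequence, the coefficients $m,\kappa$ converge a.e. and $R,S$ converge in $L^2$. This gives (2) and (5), including the required regularity of $\dot\varphi$ and $\dot\theta$.

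Write

$$F_k=\partial_sW(\varphi_k,e(u_k))-p_k\big[\tfrac12c_k'(\varphi_k)p_k+\alpha'(\varphi_k)\operatorname{div}u_k\big].$$

The first term has quadratic growth and converges in $L^1$. The bracket converges strongly in $L^2$, by Lemma 4 and $|c_k'|\le C\sqrt{c_k}$. Hence $F_k\rightharpoonup F$ in $L^1(\Omega_T)$.

In (a), $\xi_k=\beta_\lambda'(\varphi_k)$ converges in $L^2$. We obtain (3) for polynomials, then for smooth functions, and then for $V\cap L^\infty$ by bounded approximation.

In (b) and (c), the functions $g_k=\mu_k-\pi'(\varphi_k)-F_k$ converge weakly in $L^1$, so they are equi-integrable. We use the $L^1$ argument of Brezis and Strauss [4]. For $L>0$, the set $\{\xi_k>L\}$ is empty or of the form $\{\varphi_k>s\}$, because $\beta_k'$ is continuous and monotone. Test (3) with $\min\{1,j(\varphi_k-s)_+\}$, drop the nonnegative gradient term, and let $j\to\infty$. Treating $\{\xi_k<-L\}$ in the same way, we get

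$$\iint_{\{|\xi_k|>L\}}|\xi_k|\le\iint_{\{|\xi_k|>L\}}|g_k|.$$

These sets have measure at most $C/L$. So $(\xi_k)$ is equi-integrable, a subsequence converges weakly in $L^1$ to some $\xi$, and (3) follows.

To identify $\xi$, let $A\subset\Omega_T$ be a measurable set on which $\varphi$ is bounded and $\varphi_k\to\varphi$ uniformly. Since $\liminf\beta_k(\varphi_k)\ge\beta(\varphi)$ a.e., Fatou's lemma gives

$$\iint_A\xi(s-\varphi)\le\iint_A\big(\beta(s)-\beta(\varphi)\big)\qquad(s\in\operatorname{dom}\beta).$$

By Egorov's theorem, $\xi\in\partial\beta(\varphi)$ a.e.

Finally, along a subsequence and for a.e. $t$, the functions $u_k(t)$ and $\sqrt{c_k}\,p_k(t)$ converge strongly, and $\varphi_k(t)\rightharpoonup\varphi(t)$ in $V$. Thus $E(t)\le\liminf E_k(t)$. The dissipation is weakly lower semicontinuous and the source terms converge, so (6) holds. Sequences (a) and (b) prove (i), and sequence (c) proves (ii). ∎

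## 4. Proof of Theorem 2

The energy bounds the quadratic force $F$ only in $L^\infty(L^1)$. The main task is to improve this for every weak solution, without using time derivatives of the coefficients. Constants in this section may depend on the solutions considered, but not on $t$.

### 4.1 Elliptic tools

We use the standard $W^{1,q}$ and $W^{2,q}$ estimates for the Neumann Laplacian, and write $N=(1-\Delta)^{-1}:V'\to V$. We also use the planar inequalities

$$\|v\|_r\le C_{q,r}\|v\|_q^{q/r}\|v\|_V^{1-q/r},\qquad\|v\|_r\le C\sqrt r\,\|v\|_V\qquad(2\le q\le r<\infty).$$

For $q>2$ and $\sigma=1-2/q$, the first of these and Hölder's inequality give

$$\|gv\|\le C\|g\|_q\|v\|^\sigma\|v\|_V^{1-\sigma}.\tag{12}$$

**Meyers estimate** ([12, Theorem 1.1 and Proposition 1.2]). For measurable symmetric elasticity tensors $\mathbb A$ with fixed upper and lower ellipticity bounds, there is $q_0\in(2,4)$ with the following property. For $2\le q\le q_0$, the operator $-\operatorname{div}\mathbb Ae(\cdot):W_0^{1,q}\to W^{-1,q}$ is invertible, and its inverse is bounded uniformly in $\mathbb A$.

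**Lemma 5.** Let $g\in L^s$ with $1<s\le2$. The Neumann problem $-\Delta\phi+\phi+\xi=g$, $\xi\in\partial\beta(\phi)$, tested against $V\cap L^\infty$, has a unique solution in $V\times L^1$. It satisfies $\phi\in W^{2,s}$, and $g\mapsto\phi$ is nonexpansive from $V'$ to $V$. If $g=g_1+g_2$ with $g_1\in V$ and $g_2\in L^2$, then

$$\|\phi\|_{H^2}^2\le C\big(\|g_1\|_V\|\phi\|_V+\|g_2\|^2+\|\phi\|_V^2\big).$$

*Proof.* This is classical, cf. [4]. For uniqueness, test the difference of two equations with a truncation of $\phi_1-\phi_2$.

For existence, solve the problem with $\beta_\lambda$. The solutions $\phi_\lambda$ are bounded in $V$. Testing with monotone Lipschitz approximations of $|\xi_\lambda|^{s-2}\xi_\lambda$ gives $\|\xi_\lambda\|_s\le\|g-\phi_\lambda\|_s$. So $\phi_\lambda$ is bounded in $W^{2,s}$, which embeds compactly in $V\cap C(\overline\Omega)$, and we can pass to the limit.

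Testing with $-\Delta\phi_\lambda$ gives the $H^2$ bound. Testing a difference of equations with $\phi_1-\phi_2$ gives nonexpansiveness. ∎

Choose smooth vector fields $n,Z_1,Z_2,Z_3$ on $\overline\Omega$, with each $Z_j$ tangent to $\partial\Omega$, such that

$$n\otimes n+\sum_jZ_j\otimes Z_j=I.$$

For example, multiply a normal and tangent frame near $\partial\Omega$ by $\cos\chi$, and the two coordinate vectors by $\sin\chi$. Here $\chi=0$ near $\partial\Omega$ and $\chi=\pi/2$ outside a thin collar.

For $Z=Z_j$, write $Zv=Z\cdot\nabla v$ and $Z^*v=-\operatorname{div}(vZ)$. By tangency, $(Zv,\zeta)=(v,Z^*\zeta)$ for $v,\zeta\in V$. If $v\in H^2\cap H_0^1$, then $Zv\in H_0^1$. With $v_{nn}=D^2v[n,n]$, we have pointwise

$$\partial_i\partial_kv=n_in_kv_{nn}+O\Big(\sum_j|\nabla Z_jv|+|\nabla v|\Big).\tag{13}$$

For a matrix field $\Sigma\in H^1$ and $\eta\in H_0^1$,

$$|(Z\Sigma,\nabla\eta)|\le C(\|\Sigma\|+\|\operatorname{div}\Sigma\|)\|\eta\|_{H^1}.\tag{14}$$

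To see this, take $\eta\in C_c^\infty$, write $(Z\Sigma,\nabla\eta)=(\Sigma,\nabla Z^*\eta)+O(\|\Sigma\|\|\eta\|_{H^1})$, and integrate by parts.

**Lemma 6.** Let $\mathbb A(s)$ be bounded, Lipschitz, symmetric and uniformly positive definite. Let $\phi\in W^{1,q}$ for some $q>2$. If $v\in H_0^1$ and $-\operatorname{div}(\mathbb A(\phi)e(v))=g\in L^2$, then

$$\|v\|_{H^2}\le C\big(\|g\|+\||\nabla\phi||\nabla v|\|\big),$$

with $C$ independent of $\phi$.

*Proof.* Suppose first that $v\in H^2$. Use (14) with $\Sigma=\mathbb A(\phi)e(v)$ and $\eta=Z_jv$. By Korn's inequality, this bounds $\|\nabla Z_jv\|$ by the asserted right side.

The matrix $\mathbb A[n]=(\sum_{j,l}\mathbb A_{ijkl}n_jn_l)_{ik}$ satisfies $\mathbb A[n]\ge\gamma|n|^2I$. Inserting (13) in the equation therefore bounds $|n|^2v_{nn}$ in $L^2$. Now (13) gives the estimate.

In general, approximate $\phi$ in $W^{1,q}$ by smooth functions. The corresponding solutions lie in $H^2$ by classical regularity. They are bounded in $H^2$ by the estimate just proved, (12) and absorption. They converge to $v$ in $H^1$, so $v\in H^2$. ∎

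### 4.2 First regularity bounds

Fix a weak solution and put $Q=1+|\varphi|+|\nabla u|+|p|$. Then $Q\in L^\infty(L^2)$ and $|F|\le CQ^2$. With $\mathbb A=\mathbb C+\alpha^2c^{-1}I\otimes I$, equation (4) can also be written

$$-\operatorname{div}(\mathbb A(\varphi)e(u))=f-\operatorname{div}\big(\mathbb C\mathcal T+\alpha c^{-1}\theta I\big).\tag{15}$$

The Meyers estimate, applied to both forms, gives

$$\|Q\|_q\le C\big(1+\min\{\|p\|_q,\|\theta\|_q\}\big)\qquad(2\le q\le q_0).\tag{16}$$

For a.e. $t$ we have $p\in V$, hence $F\in L^{q_0/2}$. Lemma 5 gives $\varphi\in W^{1,q}$ for some $q>2$, and Lemma 6 gives $u\in H^2$. It follows that $F\in L^2$, $\varphi\in H^2$ and $\theta\in V$. The quantities

$$B=1+\|u\|_{H^2}+\|p\|_V+\|\theta\|_V,\qquad J=(1+\|\nabla\varphi\|_4)\|Q\|_4$$

are therefore finite. Lemmas 5 and 6 and interpolation, including $\|\nabla\varphi\|_4^2\le C\|\varphi\|_{H^2}$, yield

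$$
\begin{gathered}
\|\varphi\|_{H^2}+J\le C\big(\|\mu\|_V^{1/2}+\|Q\|_4^2\big),\qquad B\le C(\|\nabla p\|+J),\\
\|Q\|_4^4\le C\|Q\|_{q_0}^{q_0}B^{4-q_0}.
\end{gathered}\tag{17}
$$

By (16), $\|Q\|_{q_0}^{q_0}\le C(1+\|p\|_V)^{q_0-2}$. Thus $\|Q\|_4^2\le\varepsilon B+C_\varepsilon(1+\|p\|_V)$ for every $\varepsilon>0$. Absorbing in (17), we obtain

$$\|\varphi\|_{H^2}+B\le C\big(1+\|p\|_V+\|\mu\|_V^{1/2}\big).\tag{18}$$

In particular, $\theta\in L^2(V)\cap H^1(V')\subset C([0,T];L^2)$.

The set $\theta([0,T])$ is compact in $L^2$, so $\|(|\theta|-L)_+\|\to0$ as $L\to\infty$, uniformly in $t$. Interpolating the $L^{q_0}$ norm of $(|\theta|-L)_+$ gives $\|\theta\|_{q_0}^{q_0}\le\varepsilon B^{q_0-2}+C_\varepsilon$. By (16) and (17), for every $\varepsilon>0$,

$$J\le\varepsilon B+C_\varepsilon\big(1+\|\mu\|_V^{1/2}\big).\tag{19}$$

### 4.3 A coercive multiplier that does not depend on time

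**Lemma 7.** For $K$ large, the operator $\mathcal K=1+K\sum_jZ_j^*NZ_j$ satisfies

$$(\kappa\nabla p,\nabla\mathcal K\theta)\ge\gamma B^2-C(1+\|\mu\|_V)\qquad\text{for a.e. }t.$$

Here $Z_j:L^2\to V'$ is defined by duality. The operator $\mathcal K$ is bounded on $L^2$ and on $V$. On $L^2$ it is symmetric and $\mathcal K\ge1$.

*Proof.* Put

$$\rho=(1+|\nabla\varphi|)Q+|f|,\qquad\tau=\sum_j(|Z_jp|+|\nabla Z_ju|),\qquad B_*=\|\nabla p\|+J.$$

Then $\|\rho\|\le CJ$, $J\ge\gamma$ and $B\le CB_*$.

*Tangential terms.* Fix $Z=Z_j$, with components $Z^1,Z^2$, and let $w=NZ\theta\in H^2$. We have $\|w\|_{W^{1,4}}\le C\|\theta\|_4$. On $\partial\Omega$ both $Z$ and $\nabla w$ are tangent, so

$$\omega:=Z^1\partial_2w-Z^2\partial_1w\in H_0^1.$$

Write $\operatorname{curl}\omega=(\partial_2\omega,-\partial_1\omega)$. Differentiation gives $\operatorname{curl}\omega=(\Delta w)Z-(D^2w)Z+O(|\nabla w|)$. Since $-\Delta w=Z\theta-w$,

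$$\nabla Z^*w=(Z\theta)Z+\operatorname{curl}\omega+O(|w|+|\nabla w|).$$

Because $\kappa\omega\in H_0^1$, we have $(\nabla p,\operatorname{curl}(\kappa\omega))=0$. Hence $|(\kappa\nabla p,\operatorname{curl}\omega)|\le CJ\|\nabla p\|$, and

$$(\kappa\nabla p,\nabla Z^*NZ\theta)\ge(\kappa Zp,Z\theta)-CJB_*.$$

For the stress $\Sigma=\mathbb C(e(u)-\mathcal T)-\alpha pI$ and for $\theta$,

$$Z\Sigma=\mathbb Ce(Zu)-\alpha(Zp)I+O(\rho),\qquad Z\theta=cZp+\alpha\operatorname{div}Zu+O(\rho).$$

Apply (14) with $\eta=\kappa Zu$, noting that $\nabla\eta=\kappa\nabla Zu+O(\rho)$. Korn's inequality gives $(\kappa\alpha Zp,\operatorname{div}Zu)\ge\gamma\|\nabla Zu\|^2-CJB_*$. Summing over $j$,

$$\sum_j(\kappa\nabla p,\nabla Z_j^*NZ_j\theta)\ge\gamma\|\tau\|^2-CJB_*.\tag{20}$$

*The full gradient.* By (13) and the momentum equation, pointwise,

$$\mathbb C[n]u_{nn}=\alpha\nabla p+O(\tau+\rho),\qquad\nabla\operatorname{div}u=n(n\cdot u_{nn})+O(\tau+\rho).$$

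Also $\nabla p=n(n\cdot\nabla p)+O(\tau)$. Up to errors bounded by $C(\tau+\rho)(|D^2u|+|\nabla p|)$, the quantity $\alpha\nabla p\cdot\nabla\operatorname{div}u$ therefore equals $\alpha\nabla p\cdot u_{nn}$, which in turn equals $\mathbb C[n]u_{nn}\cdot u_{nn}\ge0$. Since $\nabla\theta=c\nabla p+\alpha\nabla\operatorname{div}u+O(\rho)$,

$$(\kappa\nabla p,\nabla\theta)\ge\gamma\|\nabla p\|^2-C(\|\tau\|+J)B_*.$$

Add $K$ times (20). For large $K$, Young's inequality gives

$$(\kappa\nabla p,\nabla\mathcal K\theta)\ge\gamma\|\nabla p\|^2-CJ^2.$$

The bound $B\le CB_*$ and (19) finish the proof. ∎

### 4.4 Higher integrability

**Lemma 8.** Let $a=1+\|\mu\|_V+\|p\|_V$. For every $q>2$ sufficiently close to $2$, with $\sigma=1-2/q$,

$$\|Q\|_q\le C,\qquad\|\nabla\varphi\|_q\le Ca^{\sigma/2}\qquad\text{for a.e. }t.$$

*Proof.* We use a level-set argument in time of Gehring type [11]. Assume $s_0\le1/2$ without loss of generality. Let $y(t)=\|\theta(t)\|_V^2\in[0,\infty]$. This function is integrable. It is lower semicontinuous because $\theta$ is continuous in $L^2$.

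For fixed $\vartheta\in V$, test (5) with $\mathcal K(\theta-\vartheta)$. Lemma 7 and $S\in L^\infty(L^2)$ give, for all $0\le s<t\le T$,

$$\|\theta(t)-\vartheta\|^2+\int_s^ty\le C\Big(\|\theta(s)-\vartheta\|^2+(t-s)\|\vartheta\|_V^2+\int_s^t(1+\|\mu\|_V)\Big).\tag{21}$$

For $\lambda\ge1$, the set $O_\lambda=\{t\in(0,T):y(t)>\lambda\}$ is open and has measure at most $C/\lambda$. Hence $\int_{O_\lambda}(1+\|\mu\|_V)\le C\lambda^{-1/2}$. Apply (21) on each component of $O_\lambda$, with $s$ its left endpoint:

* If $s>0$, take $\vartheta=\theta(s)$. Then $\|\vartheta\|_V^2\le\lambda$.
* If $s=0$, take for $\vartheta$ a mollification of an extension of $\theta_0$ at scale $\lambda^{-1/2}$. Then $\|\vartheta\|_V^2\le C\lambda$ and $\|\theta_0-\vartheta\|^2\le C\lambda^{-s_0}$.

Summing over the components gives, for some $\delta\in(0,s_0)$,

$$\delta\int_{O_\lambda}y\le\lambda|O_\lambda|+\lambda^{-s_0}.$$

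The Lipschitz function $\Phi(\lambda)=\int_0^T(y-\lambda)_+$ has $\Phi'=-|O_\lambda|$ a.e. Thus $(\lambda^\delta\Phi)'\le\lambda^{\delta-1-s_0}$, and so $\Phi(\lambda)\le C\lambda^{-\delta}$. For $\lambda\ge2$ it follows that

$$\lambda|O_\lambda|\le2\Phi(\lambda/2)\le C\lambda^{-\delta}.$$

Now use (21) again, with $\lambda=2^j$. For every $t\in(0,T)$ and $j\ge1$ we obtain $\vartheta_j$ with

$$\|\vartheta_j\|_V^2\le C2^j,\qquad\|\theta(t)-\vartheta_j\|^2\le C2^{-j\delta}.$$

(If $t\notin O_{2^j}$, take $\vartheta_j=\theta(t)$.) By interpolation, $\|\vartheta_{j+1}-\vartheta_j\|_q^q\le C2^{j((q-2)/2-\delta)}$. Summing the telescoping series shows that $\theta\in L^\infty(L^q)$ for $q<2+2\delta$. The first assertion follows from (16).

Consequently $F\in L^\infty(L^{s_1})$ for some $s_1>1$. Take $s\in(1,s_1)$. Since $L^s\subset V'$, there is $\delta'>0$ with

$$\|F1_{\{|F|>a\}}\|_{V'}\le Ca^{-\delta'},\qquad\|F1_{\{|F|\le a\}}\|^2\le Ca.$$

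The function $\varphi$ solves the problem of Lemma 5 with $g=\mu+\varphi-\pi'(\varphi)-F$. Let $\varphi^*$ be the solution when $F$ in this $g$ is replaced by $F1_{\{|F|\le a\}}$. Lemma 5 and (18) give

$$\|\varphi-\varphi^*\|_V\le Ca^{-\delta'},\qquad\|\varphi^*\|_{H^2}\le Ca^{1/2},\qquad\|\varphi\|_{H^2}\le Ca.$$

Apply $\|\nabla v\|_q\le C\|v\|_V^{1-\sigma}\|v\|_{H^2}^\sigma$ to $\varphi^*$ and to $\varphi-\varphi^*$. We get

$$\|\nabla\varphi\|_q\le Ca^{\sigma/2}+Ca^{\sigma-\delta'(1-\sigma)}.$$

For small $\sigma$ this is the second assertion. ∎

### 4.5 The difference of two solutions

Take two weak solutions with the same data. Bars denote differences, and $m_1=m(\varphi_1)$, and so on. Put $Q=Q_1+Q_2$ and $a=a_1+a_2\in L^2(0,T)$, and fix $q$ so that Lemma 8 holds for both solutions.

Since $R=0$, we have $\langle\bar\varphi\rangle=0$. Following the weighted-norm idea of [5], define $w\in V$ with $\langle w\rangle=0$ by

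$$(m_1\nabla w,\nabla\zeta)=(\bar\varphi,\zeta)\qquad(\zeta\in V).$$

Let $v=N\bar\theta$, and set

$$Y_1=(\bar\varphi,w),\qquad Y_2=\|v\|_V^2,\qquad Y=Y_1+Y_2,\qquad D=\|\bar\varphi\|_V+\|\bar\theta\|.$$

Both $Y$ and $D$ are bounded. The function $Y$ is comparable to $\|\bar\varphi\|_{V'}^2+\|\bar\theta\|_{V'}^2$, so $Y(t)\to0$ as $t\to0$. Call a quantity *negligible* if it is at most $\varepsilon D+C_\varepsilon aY^{1/2}$ for every $\varepsilon>0$.

**Step 1: product estimates.** By (12), Lemma 8 and $\|\bar\varphi\|^2\le CY^{1/2}D$,

$$\|Q\bar\varphi\|\le CY^{\sigma/4}D^{1-\sigma/2},\qquad\||\nabla\varphi_1|\zeta\|\le\varepsilon\|\zeta\|_V+C_\varepsilon a^{1/2}\|\zeta\|\quad(\zeta\in V).\tag{22}$$

Thus $a^{\sigma/2}\|Q\bar\varphi\|$ and $\||\nabla\varphi_1||\nabla v|\|$ are negligible.

Define $u'\in U$ by $(\mathbb A_1e(u'),e(\eta))=(\bar\theta,\alpha_1c_1^{-1}\operatorname{div}\eta)$ for $\eta\in U$. By (15),

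$$\|u'\|_U\le C\|\bar\theta\|,\qquad\|\bar u-u'\|_U\le C\|Q\bar\varphi\|.$$

In particular, $\|\bar u\|_U+\|\bar p\|\le CD$.

Let $\eta\in U$ solve $-\operatorname{div}(\mathbb A_1e(\eta))=u'$. Lemma 6 and (22) give $\|\eta\|_{H^2}+\||\nabla\varphi_1||\nabla\eta|\|\le Ca^{1/2}\|u'\|$. Therefore

$$\|u'\|^2=(\bar\theta,\alpha_1c_1^{-1}\operatorname{div}\eta)\le Ca^{1/2}Y^{1/2}\|u'\|.$$

By (22), $\||\nabla\varphi_1|u'\|$ is negligible. By (12), $\||\nabla\varphi_1|(\bar u-u')\|\le Ca^{\sigma/2}\|Q\bar\varphi\|$. So $\||\nabla\varphi_1|\bar u\|$ is negligible.

**Step 2: the phase field.** The function $w$ solves the Neumann problem

$$-\Delta w=(\bar\varphi+\nabla m_1\cdot\nabla w)/m_1.$$

Since $\varphi_1\in H^2$, the right side lies in $L^s$ for all $s<2$. Hence $\nabla w\in L^s$ for all finite $s$, and then $w\in W^{2,q}$. We obtain

$$\|w\|_{W^{2,q}}\le C\big(\|\bar\varphi\|_q+a^{\sigma/2}\|\nabla w\|_\infty\big),\qquad\|w\|_{H^2}\le C\big(\|\bar\varphi\|+\|\nabla w\|_\infty\big).$$

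Combine these with the Gagliardo–Nirenberg bounds

$$\|\nabla w\|_\infty^{1+\sigma}\le C\|\nabla w\|^\sigma\|w\|_{W^{2,q}},\qquad\|\bar\varphi\|_q\le CY^{(1-\sigma)/4}D^{(1+\sigma)/2}.$$

By Young's inequality, $b:=\|\nabla w\|_\infty+\|w\|_{H^2}+\|\bar\varphi\|$ satisfies

$$b^2\le C(Y^{1/2}D+aY).\tag{23}$$

In particular, $b\in L^4(0,T)$.

The definition of $w$ gives the identity

$$Y_1(t)-Y_1(s)=\big(\bar\varphi(t)-\bar\varphi(s),w(t)+w(s)\big)-\int_\Omega\big(m_1(t)-m_1(s)\big)\nabla w(t)\cdot\nabla w(s).$$

Write $m_1(t)-m_1(s)=(\varphi_1(t)-\varphi_1(s))\hat m$, where $\hat m$ is the average of $m'$ between the two values. Since $m'$ is bounded and Lipschitz, $\hat m$ is bounded in the algebra $V\cap L^\infty$. The last integral is therefore at most $C\|\varphi_1(t)-\varphi_1(s)\|_{V'}b(t)b(s)$ in absolute value.

Divide by $t-s$ and let this increment tend to zero. The first term and this upper bound converge in $L^1_{\rm loc}(0,T)$. Hence $Y_1\in W^{1,1}(0,T)$ and

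$$|\dot Y_1-2\langle\partial_t\bar\varphi,w\rangle|\le Cab^2.$$

By (2),

$$\langle\partial_t\bar\varphi,w\rangle=-(\bar\mu,\bar\varphi)-(\bar m\nabla\mu_2,\nabla w)\le-(\bar\mu,\bar\varphi)+Cab^2.$$

Test the difference of (3) with $\bar\varphi\in H^2\subset L^\infty$. Use $\bar\xi\bar\varphi\ge0$ and $|\bar F|\le CQ(Q|\bar\varphi|+|\nabla\bar u|+|\bar p|)$. This gives $(\bar\mu,\bar\varphi)\ge\|\nabla\bar\varphi\|^2-CD\|Q\bar\varphi\|$. With (23) and Step 1,

$$\dot Y_1+\gamma\|\bar\varphi\|_V^2\le\varepsilon D^2+C_\varepsilon a^2Y.\tag{24}$$

**Step 3: the fluid content.** Test the difference of (5) with $v$, and write $\kappa_1\nabla\bar p=\nabla(\kappa_1\bar p)-\bar p\nabla\kappa_1$. We obtain

$$\tfrac12\dot Y_2+(\kappa_1\bar p,\bar\theta)=(\kappa_1\bar p+\bar S,v)+(\bar p\nabla\kappa_1,\nabla v)-(\bar\kappa\nabla p_2,\nabla v).$$

The first two terms on the right are bounded by $D$ times a negligible quantity.

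On the left, $\bar\theta=c_1\bar p+\alpha_1\operatorname{div}\bar u+O(Q|\bar\varphi|)$. Testing the difference of (4) with $\kappa_1\bar u$ therefore gives

$$(\kappa_1\bar p,\bar\theta)\ge\gamma\big(\|\bar p\|^2+\|\bar u\|_U^2\big)-CD\big(\|Q\bar\varphi\|+\||\nabla\varphi_1|\bar u\|\big)\ge\gamma\|\bar\theta\|^2-\varepsilon D^2-C_\varepsilon a^2Y.$$

For the remaining term we use Yudovich's device [16]. Since $\|\nabla v\|_4\le C$, for every $r\ge4$ we have

$$|(\bar\kappa\nabla p_2,\nabla v)|\le Ca\|\bar\varphi\|_r\|\nabla v\|^{1-4/r}\|\nabla v\|_4^{4/r}\le Ca\sqrt r\,DY^{1/2-2/r}.$$

Where $Y>0$, choose $r=4+|\log Y|$, so that $Y^{-2/r}\le\exp(2)$. Adding (24) and taking $\varepsilon$ small, we conclude that

$$\dot Y\le Ca^2\,Y(1+|\log Y|),\qquad Y(0)=0.$$

Since $a^2\in L^1(0,T)$, Osgood's lemma gives $Y\equiv0$. Step 1 then gives $\bar u=0$ and $\bar p=0$, and (2) gives $\nabla\bar\mu=0$. ∎

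## 5. Proof of Theorem 3

We use the relative energy method [6]; see [13] for a recent application to a Cahn–Hilliard model. Tildes mark the strong solution, and bars denote the energy solution minus the strong one. Put $x=(\varphi,u,\theta)$ and

$$G(s,e,\theta)=\pi(s)+W(s,e)+\frac{(\theta-\alpha(s)\operatorname{tr}e)^2}{2c(s)}.$$

Then $DG(z)=\big(\pi'(\varphi)+F,\ \mathbb C(e(u)-\mathcal T)-\alpha pI,\ p\big)$.

For $h=(\zeta,\eta,\vartheta)\in(V\cap L^\infty)\times U\times L^2$, the first variation of the energy is

$$\Lambda[h]=(\nabla\varphi,\nabla\zeta)+\int_\Omega\big(\xi\zeta+DG(z)\cdot(\zeta,e(\eta),\vartheta)\big)-\langle\ell,\eta\rangle.\tag{25}$$

By (3) and (4), it also equals

$$\Lambda[h]=\langle\zeta,\mu\rangle+\langle\vartheta,p\rangle-\big(\mathbb V(\varphi)e(\partial_tPu),e(P\eta)\big).\tag{26}$$

Formula (26) involves only $(\zeta,P\eta,\vartheta)\in V'\times U\times X'$, so it defines $\Lambda[\dot x]$. By (2) and (5), inequality (6) reads $E(t)\le E_0+\int_0^t\Lambda[\dot x]$. The strong solution satisfies the corresponding equality by the chain rule. For it, (25) and (26) agree for all $\zeta\in V$.

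**The relative energy.** Let $L=\tilde\Lambda[\bar x]$ and $\mathcal H=E-\tilde E-L+K\|\bar\varphi\|^2$.

The function $G$ is uniformly convex in $(e,\theta)$, and $\tilde z$ is bounded. Apply this convexity at the point $(\varphi,e(\tilde u),\tilde\theta)$, and then expand in the first variable. For $|\bar\varphi|\le1$ use Taylor's formula, and otherwise use the growth bounds in (H2) and (H5). This gives

$$G(z)-G(\tilde z)-DG(\tilde z)\cdot\bar z\ge\gamma\big(|e(\bar u)|^2+\bar\theta^2\big)-C\bar\varphi^2.$$

Put $\beta_{\rm rel}=\beta(\varphi)-\beta(\tilde\varphi)-\beta'(\tilde\varphi)\bar\varphi\ge0$. For large $K$,

$$\gamma\big(\|\bar\varphi\|_V^2+\|\bar z\|^2+\|\beta_{\rm rel}\|_1\big)\le\mathcal H\le C.$$

**The relative energy inequality.** Write

$$L(t)-L(s)=(\tilde\Lambda(t)-\tilde\Lambda(s))[\bar x(s)]+\tilde\Lambda(t)[\bar x(t)-\bar x(s)].$$

In the first term use (25), which shows that $\tilde\Lambda\in H^1((V\times U\times L^2)')$. In the second use (26). The difference quotients converge in $L^1_{\rm loc}$, so $L\in W^{1,1}(0,T)$ and

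$$\dot L=(\partial_t\tilde\Lambda)[\bar x]+\tilde\Lambda[\partial_t\bar x].$$

By (26) and the initial conditions, $|L(t)|\le g(t)\sqrt t$ for some $g\in L^2(0,T)$. This forces $L(0)=0$. Hence

$$(E-\tilde E-L)(t)\le\int_0^t\Big((\Lambda-\tilde\Lambda)[\dot x]-(\partial_t\tilde\Lambda)[\bar x]\Big).$$

Split $\dot x=\partial_t\bar x+\partial_t\tilde x$, and use (25) on the second part. The gradient terms cancel, leaving

$$(E-\tilde E-L)(t)\le\int_0^t(\Lambda-\tilde\Lambda)[\partial_t\bar x]+\int_0^t\!\!\int_\Omega\big(r_G\cdot\partial_t\tilde z+r_\beta\,\partial_t\tilde\varphi\big),\tag{27}$$

where

$$r_G=DG(z)-DG(\tilde z)-D^2G(\tilde z)\bar z,\qquad r_\beta=\bar\xi-\beta''(\tilde\varphi)\bar\varphi.$$

**The remainders.** We have $|r_G|\le C|\bar z|^2$. This follows from Taylor's formula if $|\bar z|\le1$, and from $|DG(z)|\le C(1+|z|^2)$ otherwise. Similarly, $|r_\beta|\le C\bar\varphi^2$ where $|\bar\varphi|\le\delta$, for a small fixed $\delta$.

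Now consider the set where $|\bar\varphi|>\delta$. In case (R), $|r_\beta|\le C(\bar\varphi^2+\beta_{\rm rel})$ there. In case (S), $|r_\beta|\le C(\bar\varphi^2+\bar\xi\bar\varphi)$ there. In the latter case $\bar\varphi$ is bounded, and testing the difference of (3) with it gives $\int_\Omega\bar\xi\bar\varphi\le(\bar\mu,\bar\varphi)+C\|\bar z\|^2$. In both cases,

$$\|r_G\|_1+\|r_\beta\|_1\le C\big(\mathcal H+\|\bar\mu\|\mathcal H^{1/2}\big).\tag{28}$$

**Conclusion.** Put

$$
\begin{aligned}
b&=1+\|\bar\mu\|+\|\partial_t\tilde z\|_\infty+\|\nabla\tilde\mu\|_\infty+\|\nabla\tilde p\|_\infty\in L^2(0,T),\\
D&=\|\nabla\bar\mu\|+\|\nabla\bar p\|+\|\partial_tP\bar u\|_U.
\end{aligned}
$$

Testing the difference of (3) with $1$ and using (28) gives $|\langle\bar\mu\rangle|\le Cb\mathcal H^{1/2}$. Hence $\|\bar\mu\|\le C(D+b\mathcal H^{1/2})$. The constitutive relation gives $\|\bar p\|\le C\mathcal H^{1/2}$.

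By (1), (2), (5), (26) and the Lipschitz assumptions,

$$(\Lambda-\tilde\Lambda)[\partial_t\bar x]\le-\gamma D^2+Cb\mathcal H^{1/2}D+Cb\mathcal H,\qquad\tfrac d{dt}\|\bar\varphi\|^2\le C(D+b\mathcal H^{1/2})\mathcal H^{1/2}.$$

By (28), the last spatial integral in (27) is at most $Cb\mathcal H^{1/2}D+Cb^2\mathcal H$. Young's inequality now yields

$$\mathcal H(t)\le C\int_0^tb^2\mathcal H\qquad\text{for a.e. }t.$$

By Gronwall's lemma, $\mathcal H=0$. Thus $\varphi,u,\theta,p$ agree with the strong solution. Then $\xi=\beta'(\tilde\varphi)$, and $\mu=\tilde\mu$ by (3). ∎
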